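\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[utf8]{inputenc}
\title{\bfseries A sextic with $45$ handles from a curve on a cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Tor}{\mathit{Tor}}

\begin{document}
\maketitle

\begin{abstract}
A.~Renaudineau found a nonsingular real sextic surface in $\CP^3$ whose real part has first Betti number $90$. We give a short construction of a sextic with the same real part. It is a perturbed double cover of a cubic surface, and the branch curve comes from a single planar combinatorial patchworking.
\end{abstract}

\section{Introduction}

For a surface $X\subset\CP^3$ given by a real equation, let $\R X\subset\RP^3$ be its set of real points. Betti numbers $b_i$ are taken over $\Z/2\Z$, and $b_*$ is their sum. We write $S$ for the sphere and $S_p$ for the closed orientable surface of genus $p$. Two classical restrictions on a nonsingular $X$ will be used (see \cite{DK}).

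\medskip\noindent\textbf{Smith--Thom inequality:} $b_*(\R X)\leq b_*(X)$.

\medskip\noindent\textbf{Rokhlin congruence:} if $b_*(\R X)=b_*(X)$, then $\chi(\R X)$ is congruent modulo $16$ to the signature $\sigma(X)$.

\medskip
A nonsingular sextic has $b_*(X)=108$, $\sigma(X)=-64$ and $h^{1,1}(X)=86$. How large can $b_1(\R X)$ be? A conjecture of O.~Viro predicted the bound $h^{1,1}(X)$. After I.~Itenberg's counterexamples to Ragsdale's conjecture \cite{It}, F.~Bihan \cite{Bi1} obtained a sextic with $b_1(\R X)=88$. A.~Renaudineau \cite{Re1} then proved the following.

\begin{theorem}[Renaudineau]\label{main}
Some nonsingular real sextic $X\subset\CP^3$ has real part
$$\R X\simeq 4S\amalg 2S_2\amalg S_{41}.$$
In particular, $b_1(\R X)=90$.
\end{theorem}

The proof in \cite{Re1}, the only one we know of, triangulates a three-dimensional pyramid and applies Bihan's formulas for the Euler characteristic of T-surfaces. It then uses general patchworking to insert a block made from a trigonal curve of E.~Brugall\'e \cite{Br}, whose existence is proved with real rational graphs. The proof below needs none of these ingredients. We patchwork one curve on a toric degeneration of a cubic surface and take a double cover. The Euler characteristic comes from a count in one triangulated triangle.

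Several of the ideas are borrowed. Fans of lattice triangles of area $3/2$, as in Section~\ref{construction}, go back to the counterexamples of Itenberg \cite{It,IV} and B.~Haas \cite{Ha}. Perturbing a squared equation to get a double cover is classical; see for instance \cite{Bi2,Re2}. Trading a quadric for a variable of weight $2$ is E.~Horikawa's device \cite{Ho}, which \cite{Bi1,Re1} apply to the sextic and we apply to the cubic. The use of Rokhlin's congruence to exclude extra components is taken from \cite{Re1}. The new point is the choice of the degenerate cubic. Its polygon has room for a double fan over a segment of lattice length $7$, which does not fit in the square of side $6$ used in \cite{Re1}.

Section~\ref{viro} describes the toric surface and states Viro's theorem for it. Section~\ref{deformation} turns a curve on this surface into a sextic. Section~\ref{construction} gives the curve and proves Theorem~\ref{main}.

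\section{Viro's method on a degenerate cubic}\label{viro}

\subsection{The toric surface}

Let $\Delta$ be the triangle with vertices $(0,-3)$, $(12,0)$, $(0,6)$, that is,
$$\Delta=\{(i,j)\mid 0\leq i\leq \min(12-2j,\,12+4j)\}.$$
Give the variables $w,x,y,z$ weight $1$ and the variable $v$ weight $2$, and consider the equations
\begin{equation}\label{toric}
x^2=wy,\qquad zv=w^3.
\end{equation}
Modulo these equations, every monomial reduces to one divisible neither by $x^2$ nor by $zv$. The substitution $(w,x,y,z,v)=(1,x,x^2,z,1/z)$ sends the reduced monomials of weighted degree $6n$ bijectively to the $x^iz^j$ with $(i,j)\in n\Delta\cap\Z^2$. So (\ref{toric}) defines the toric surface $\Tor(\Delta)$ in weighted projective space. Moreover, every Laurent polynomial $g(x,z)$ supported in $\Delta$ comes from a combination $G(w,x,y,z,v)$ of reduced monomials of weighted degree $6$. The three vertices of $\Delta$ correspond to $v^3$, $y^6$ and $z^6$.

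Let $W$ be the quotient of $\R^5\setminus\{0\}$ by the weighted action of $\R^*$. It is compact, and it is a manifold away from the two points $v_\pm=(0,0,0,0,\pm1)$. The sign of a real form $G$ of weighted degree $6$ is well defined on $W$. Let $V_0\subset W$ be given by (\ref{toric}). The real part of $\Tor(\Delta)$ is $V_0$ with $v_+$ and $v_-$ identified; we keep these two points apart.

The usual description of a real toric surface now reads as follows. For $\alpha,\beta\in\{\pm1\}$, the closure in $V_0$ of the quadrant $\{w=1,\ \alpha x>0,\ \beta z>0\}$ is a copy $\Delta_{\alpha,\beta}$ of $\Delta$. The primitive normals $(1,0)$, $(1,2)$, $(1,-4)$ to the sides of $\Delta$ are all congruent to $(1,0)$ modulo $2$. Hence $\Delta_{1,\beta}$ and $\Delta_{-1,\beta}$ are glued along their whole boundary and form a sphere, on which the vertex $(0,-3)$ is the point $v_\beta$. The two spheres meet only at the vertices $(12,0)$ and $(0,6)$.

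\subsection{T-curves}

A lattice triangulation $\tau$ of $\Delta$ is \emph{primitive} if every lattice point of $\Delta$ is a vertex of $\tau$. It is \emph{convex} if its triangles are the domains of linearity of a convex function. Take such a triangulation and signs $\delta(i,j)=\pm1$ at its vertices. Copy $\tau$ to each $\Delta_{\alpha,\beta}$, where the point $(i,j)$ receives the sign $\alpha^i\beta^j\delta(i,j)$. In each triangle with vertices of both signs, draw the midline that separates them. These midlines cut $V_0$ into a closed positive part $P_0$ and a closed negative part $N_0$. The set $P_0$ deformation retracts onto the union of the simplices having only positive vertices, and likewise for $N_0$.

\begin{theorem}[Viro; see \cite{Vi} or {\cite[Chapter 11, \S5]{GKZ}}]\label{patch}
If $\tau$ is primitive and convex, there is a real Laurent polynomial $g$ supported in $\Delta$, whose coefficients have the signs $\delta(i,j)$, with the following properties. The curve $G=0$ on $\Tor(\Delta)$ is nonsingular and avoids the three fixed points of the torus. Some homeomorphism of $V_0$, preserving each $\Delta_{\alpha,\beta}$ and its faces, takes $P_0$ to $V_0\cap\{G\geq0\}$ and $N_0$ to $V_0\cap\{G\leq0\}$.
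\end{theorem}

We identify $P_0$ and $N_0$ with their images. A component of $P_0$ is called \emph{inner} if it lies in the interior of some $\Delta_{\alpha,\beta}$. Such a component is a compact surface with nonempty boundary.

\section{Deformation to a sextic}\label{deformation}

\begin{proposition}\label{transfer}
Let $\tau$ be primitive and convex, and let $\delta=+1$ at the three vertices of $\Delta$. Then there is a nonsingular real sextic $X\subset\CP^3$ with
$$\chi(\R X)=-10-2\chi(N_0).$$
Moreover, each inner component $E$ of $P_0$ gives a component of $\R X$ of Euler characteristic $2\chi(E)$, and different inner components give different components.
\end{proposition}

\begin{proof}
We use the standard stability of transverse intersections. Suppose that a compact set is cut out by equations and weak inequalities, and that at each of its points the equations and the active inequalities have independent differentials. Then a small change of the defining functions moves the set by a small isotopy. Take $G$ from Theorem~\ref{patch}.

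\medskip\noindent\emph{Step 1: passing to a cubic in $\RP^3$.}
For $t\geq0$, put
$$V_t=\{x^2-wy=tv,\ zv=w^3\}\subset W,\qquad N_t=V_t\cap\{G\leq0\}.$$
The two equations have independent differentials along $V_0$, except at $v_\pm$, $(0,0,1,0,0)$ and $(0,0,0,1,0)$. The coefficients of $v^3$, $y^6$, $z^6$ in $G$ are positive, so $v_-$ is the only one of these four points that lies in $N_0$.

Near $v_-$, set $v=-1$. Then $W$ becomes $\R^4/\pm1$, and $V_t$ is given by
$$z=-w^3,\qquad (w+y)^2=(w-y)^2+4x^2+4t.$$
Choosing representatives with $w+y\geq0$ exhibits $V_t$ as a graph over the plane with coordinates $(w-y,\,x)$. Let $U=\{w^2+x^2+y^2\leq r^2,\ |z|\leq r\}$, with $r<1$ so small that $G<0$ on $U$. For all small $t\geq0$, the set $V_t\cap U$ is the part of the graph over the disc $(w-y)^2+3x^2\leq r^2-2t$, and it is smooth if $t>0$. Outside the interior of $U$, stability applies to $N_0$. Thus $N_t\simeq N_0$ for small $t>0$. The inner components of $P_0$ also persist, by stability.

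Fix such a $t>0$. Eliminating $v$ identifies $V_t$ with the cubic surface
$$z(x^2-wy)=tw^3$$
in $\RP^3$, and turns $G$ into a sextic form $H(w,x,y,z)$. This cubic is smooth along $N_t$ and along the inner components, and $H=0$ cuts it transversally.

\medskip\noindent\emph{Step 2: smoothing the cubic.}
Put $q=x^2-wy$ and $c=t(w-\eta y)(w-2\eta y)(w-3\eta y)$, with $\eta>0$ small. The plane curves $q=0$ and $c=0$ meet transversally in six real points. Hence the only singular point of the surface $zq=c$ is the node $O=(0:0:0:1)$. Project the real part of this surface from $O$ to $\RP^2$. The fibre is a point over the complement of the conic $q=0$, an affine line over each of the six points, and empty elsewhere. By additivity of the compactly supported Euler characteristic, the real part, including $O$, has $\chi=1-6+1=-4$.

Now let $F=zq-c-\eta'z^3$, with $0<\eta'\ll\eta$. This replaces the cone at $O$ by a one-sheeted hyperboloid, so $\{F=0\}\subset\RP^3$ is smooth and has $\chi=-5$. By stability, $\{F=0,\ H\leq0\}$ is still homeomorphic to $N_0$, and its boundary is cut out transversally. Therefore the surface $P=\{F=0,\ H\geq0\}$ satisfies
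$$\chi(P)=-5-\chi(N_0).$$
Its components include copies of the inner components of $P_0$.

\medskip\noindent\emph{Step 3: doubling.}
Let $\zeta$ be the coordinate on the second factor of $S^3\times\R$, and consider
$$Y_s=\{F=s\zeta,\ \zeta^2=H\}\subset(S^3\times\R)/\pm1.$$
The surface $Y_0$ is compact and cut out transversally. It maps onto $P$, two-to-one over the interior and one-to-one over the boundary. So $\chi(Y_0)=2\chi(P)$, and a component $E$ of $P$ with nonempty boundary has a connected preimage, of Euler characteristic $2\chi(E)$.

For small $s>0$ we have $Y_s\simeq Y_0$, and eliminating $\zeta$ identifies $Y_s$ with the real part of the sextic $F^2=s^2H$. This sextic has no real singular point. A small generic real perturbation removes any complex singular points without changing the topology of the real part, and gives $X$.
\end{proof}

\section{Construction of the sextic}\label{construction}

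\begin{proposition}\label{curve}
There are a primitive convex triangulation of $\Delta$ and a distribution of signs, positive at the three vertices of $\Delta$, such that $\chi(N_0)=33$ and $P_0$ has four inner components with $\chi=1$ and two with $\chi=-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{transfer} and~\ref{curve} give a nonsingular sextic $X$ with $\chi(\R X)=-76$. The surface $\R X$ is orientable, because $\RP^3$ is orientable and an equation of even degree has a well-defined sign. So the six inner components yield $4S\amalg2S_2$. These have total Euler characteristic $4$, hence $\R X$ has a seventh component.

On the other hand, $b_*(\R X)=4b_0(\R X)-\chi(\R X)=4b_0(\R X)+76$. By the Smith--Thom inequality, an eighth component would force $b_*(\R X)=108$. This contradicts Rokhlin's congruence, since $-76\not\equiv-64\pmod{16}$. Thus the seventh component is the last one. Its Euler characteristic is $-80$, so it is $S_{41}$.
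\end{proof}

It remains to prove Proposition~\ref{curve}.

\subsection{The triangulation and the signs}

To \emph{insert} a point into a triangulation is to replace each triangle containing the point by the cones from the point over the sides not containing it. Insertion preserves convexity: lower the convex function slightly at the new vertex. Put
$$A=(1,4),\qquad B=(1,-2),\qquad C=(12,0),\qquad p_i=(i,1).$$
Starting from the single triangle $\Delta$, insert $A$ and then $B$. This creates the triangle $ABC$, which has $p_9$ in its interior. Next insert $p_9,p_8,\dots,p_2$, in this order. This creates the triangles $Ap_ip_{i+1}$ and $Bp_ip_{i+1}$ for $2\leq i\leq8$. Finally, insert the remaining lattice points of $\Delta$ in any order. The result $\tau$ is primitive and convex.

Call the six triangles $Ap_ip_{i+1}$ and $Bp_ip_{i+1}$ with $i=2,5,8$ \emph{special}. Each has area $3/2$, and its only lattice point other than its vertices is its barycentre. We call these six points
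$$(2,2),\ (4,2),\ (6,2),\ (2,0),\ (4,0),\ (6,0)$$
the \emph{centres}. Each centre has exactly three neighbours in $\tau$.

The special triangles and the segments $AC$, $BC$ divide the rest of $\Delta$ into four closed regions (Figure~\ref{fig}). Three of them are the nonconvex quadrilaterals
$$D_1=Ap_3Bp_5,\qquad D_2=Ap_6Bp_8,\qquad D_3=Ap_9BC,$$
and we call the fourth $D_0$. Each region is a union of triangles of $\tau$. The only lattice points that belong to more than one region are $A$, $B$ and $C$, and their second coordinates are even. We can therefore define
$$
\delta(i,j)=\begin{cases}
-1&\text{if $(i,j)$ is a centre,}\\
(-1)^i&\text{if $j$ is even and $(i,j)$ is not a centre,}\\
(-1)^k&\text{if $j$ is odd and $(i,j)\in D_k$.}
\end{cases}
$$
The three vertices of $\Delta$ are positive.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.72]
\foreach \a/\b in {2/3,5/6,8/9}
  {\fill[black!18] (1,4)--(\a,1)--(1,-2)--(\b,1)--cycle;
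   \draw (\a,1)--(\b,1);}
\draw[thick] (0,-3)--(12,0)--(0,6)--cycle;
\foreach \a in {2,3,5,6,8,9} {\draw (1,4)--(\a,1)--(1,-2);}
\draw (1,4)--(12,0)--(1,-2);
\fill (0,6) circle (3pt);
\fill (0,-3) circle (3pt);
\foreach \b/\m in {5/2,4/4,3/6,2/8,1/10,0/12,-1/8,-2/4}
  {\foreach \a in {0,...,\m} {\fill (\a,\b) circle (3pt);}}
\foreach \a/\b in {1/4,3/4,2/3,1/2,2/2,3/2,4/2,5/2,6/2,7/2,3/1,4/1,5/1,9/1,1/0,2/0,3/0,4/0,5/0,6/0,7/0,9/0,11/0,2/-1,4/-1,5/-1,6/-1,1/-2,3/-2}
  {\filldraw[fill=white] (\a,\b) circle (3.4pt);}
\node at (0.6,4.35) {$A$};
\node at (0.6,-2.35) {$B$};
\node at (12.45,0) {$C$};
\node at (0.8,0.5) {\small $D_0$};
\node at (3.55,0.62) {\small $D_1$};
\node at (6.2,0.62) {\small $D_2$};
\node at (9.3,0.42) {\small $D_3$};
\end{tikzpicture}
\caption{The special triangles (shaded) and the signs (black for $+$, white for $-$).}
\label{fig}
\end{figure}

A lattice point is \emph{even} if both its coordinates are even, and \emph{odd} otherwise. An even point has the same sign in all four copies of $\Delta$. Two vertices joined by an edge of $\tau$ are never congruent modulo $2$. The definition of $\delta$ shows that
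\begin{equation}\label{key}
\text{every odd point of $D_k$ is negative in the copy $\Delta_{1,\beta}$ with $\beta=(-1)^{k+1}$.}
\end{equation}
The interior of $\Delta$ contains $1+3+5+7+9+11+7+3=46$ lattice points. Ten of them are even: the six centres and the four positive points
\begin{equation}\label{four}
(2,4),\quad(2,-2),\quad(8,0),\quad(10,0).
\end{equation}
The other $36$ are odd.

\subsection{Six inner components}

Each point of (\ref{four}) lies in the interior of some $D_k$, so its neighbours are odd points of $D_k$. By (\ref{key}), it is an isolated positive vertex in one copy of $\Delta$. This gives four inner components with $\chi=1$.

Now let $k=1$ or $2$. The lattice points of $D_k$ are $p_{3k}$, $p_{3k+2}$ and the seven points
$$A,\ \ (k+1,3),\ \ (2k+1,2),\ \ p_{3k+1},\ \ (2k+1,0),\ \ (k+1,-1),\ \ B$$
of the broken line $Ap_{3k+1}B$. This line is a union of edges of $\tau$, so $\tau$ must join both $p_{3k}$ and $p_{3k+2}$ to all seven points. In the copy $\Delta_{1,\beta}$ with $\beta=(-1)^k$, the points $p_{3k}$ and $p_{3k+2}$ are positive, and the seven points have signs $-,+,-,+,-,+,-$. The only other neighbours of $p_{3k}$ and $p_{3k+2}$ are four centres and the points $p_{3k-1}\in D_{k-1}$ and $p_{3k+3}\in D_{k+1}$, all negative in this copy. The five positive vertices therefore span a complete bipartite graph $K_{2,3}$, and all their other neighbours are negative. This gives an inner component with $\chi=5-6=-1$ for each of $k=1,2$.

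\subsection{The Euler characteristic}

Let $K$ be obtained from $\Delta$ by deleting the open stars of the positive even vertices. These stars are disjoint. Deleting one lowers $\chi$ by $1$ if the vertex is interior, and leaves $\chi$ unchanged if the vertex is on the boundary. By (\ref{four}), $\chi(K)=1-4=-3$.

To find $\chi(N_0)$, we count the copies in $V_0$ of each simplex of $\tau$ that have only negative vertices. A simplex outside $K$ has none. Every lattice point of $\partial\Delta$ has even first coordinate, so every edge in $\partial\Delta$ has a positive even endpoint and is not in $K$. Two adjacent odd vertices are linearly independent modulo $2$, so they take each of the four pairs of signs in exactly one copy of $\Delta$. The simplices of $K$ are thus counted as follows.
\begin{itemize}
\item An edge with two odd vertices has one negative copy. So does a triangle with a centre as a vertex.
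\item A triangle with three odd vertices lies in some $D_k$. It has one negative copy by (\ref{key}), and cannot have more.
\item An odd vertex on $\partial\Delta$ is negative in $\Delta_{1,\beta}$ and $\Delta_{-1,\beta}$ for exactly one $\beta$. These two copies are glued, so it counts once.
\item An odd interior vertex has two negative copies.
\item A centre has four negative copies, and each of its three edges has two.
\end{itemize}
Only the last two items make $\chi(N_0)$ differ from $\chi(K)$. Each centre adds three extra vertices and three extra edges, which cancel. Each odd interior vertex adds $1$. Hence
$$\chi(N_0)=\chi(K)+36=33,$$
and Proposition~\ref{curve} is proved.\qed

\begin{remark}
The same argument recovers Bihan's example. Merge $D_2$, $D_3$ and the two special triangles over $p_8p_9$ into $D_0$, and stop treating $(6,2)$ and $(6,0)$ as centres. There are now six positive even interior points, so $\chi(N_0)=31$ and $\chi(\R X)=-72$. One obtains $\R X\simeq6S\amalg S_2\amalg S_{42}$.
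\end{remark}

\end{document}
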